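\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W_2}
\newcommand{\HH}{\mathsf H}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Quantum drift-diffusion in a nonconvex potential:\\ exponential relaxation and Gamow's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum drift-diffusion equation is the Wasserstein gradient flow of the Schr\"odinger energy. Exponential decay of this energy from large data was known under convexity assumptions on the equilibrium. We remove these assumptions: on a compact manifold of any dimension, and for every bounded potential, the energy satisfies a global \L ojasiewicz inequality with exponent $1/2$. For generic potentials we show that the best constant is $\exp(-(2c_*+o(1))/h)$ as the Planck constant $h$ tends to zero, where $c_*$ is the largest Agmon distance from a well to the region lying below it. This is a tunnelling counterpart of the Holley--Kusuoka--Stroock theorem, and it yields a logarithmic annealing schedule. In dimension at most three, exponential relaxation extends to the model with isothermal pressure, Poisson coupling and an arbitrary doping profile.
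\end{abstract}

\tableofcontents

\section{Introduction}

A classical diffusion on a compact space reaches equilibrium exponentially fast, whatever the shape of its potential. At low temperature its rate is governed by the height of the barriers between wells \cite{HKS}. This paper establishes the corresponding facts for quantum diffusion, which is of fourth order and has no maximum principle.

Given a compact Riemannian manifold $M$, a potential $V:M\to\R$ and $h>0$, we study probability densities $\rho=u^2$ evolving by
\begin{equation}\label{qdd}
\partial_t\rho=\dive(\rho\na Q),\qquad Q=-h^2\frac{\Delta u}{u}+V .
\end{equation}
For $V=0$ this is the equation of Derrida, Lebowitz, Speer and Spohn \cite{DLSS}. With pressure and electrostatic terms added to $Q$, it is the density-gradient model of semiconductor physics \cite{AI}.

\paragraph{A gradient flow towards the ground state.}
Let $\HH=-h^2\Delta+V$, with lowest eigenvalue $\lambda_0$ and normalized ground state $\phi>0$. The function $Q=\HH u/u$ is the local energy of $u$. Gianazza, Savar\'e and Toscani \cite{GST} constructed solutions of \eqref{qdd} as Wasserstein gradient curves. The energy and its dissipation are
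\[
\E[\rho]=\int_M h^2|\na u|^2+Vu^2,\qquad \J[\rho]=\int_M|\na Q|^2\rho .
\]
The minimizer of $\E$ is $\phi^2$, and the flow has accordingly been proposed as a way to compute ground states \cite{WQMC,ZZ}.

Exponential decay of $\E-\lambda_0$ is proved in \cite{GST} under convexity assumptions on $-\log\phi$. These exclude multi-well equilibria, and on a flat torus they force $V$ to be constant. To our knowledge, the case of a general potential has remained open.

\paragraph{The functional inequality.}
We settle this case on compact manifolds by proving that
\begin{equation}\label{loj}
\J[\rho]\ \ge\ \kappa\,(\E[\rho]-\lambda_0)
\end{equation}
for every bounded measurable $V$, in every dimension, with $\kappa>0$ independent of $\rho$ (Theorem~\ref{t:main}). In the terminology of \cite{BB}, this is a \L ojasiewicz inequality. Theorem~\ref{t:full} adds pressure and Poisson coupling, and Theorem~\ref{t:relax} deduces exponential relaxation.

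The difficulty is vacuum. The weight $\rho$ in $\J$ has no uniform Poincar\'e constant, so $Q$ could be nearly constant on regions separated by a nearly empty layer. Excited eigenfunctions even have a constant local energy away from their nodal sets. Our main estimate says that, when $\J$ is small, any cutoff $u\,\zeta(Q)$ in the local energy is an approximate solution of $\HH v=Qv$. It is also nonnegative, and a nonnegative approximate eigenfunction with energy above $\lambda_0$ must be small. We quantify this by testing against positive subsolutions.

\paragraph{Tunnelling.}
A careful choice of subsolutions gives the exact exponential order of the best constant in \eqref{loj} (Theorem~\ref{t:gamow}). On a circle with an upper well at $x$ and one lower well, the answer is Gamow's factor \cite{Gamow}
\[
\exp\Big(-\frac{2+o(1)}h\int_x^y\sqrt{V-V(x)}\Big),
\]
where $y$ is the exit point of the barrier for which the integral is smaller. Thus a tall but thin barrier costs little. Letting $h$ decrease like $c/\log t$ then drives the flow to the global minimum of $V$ (Theorem~\ref{t:anneal}).

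\paragraph{Related works.}
The closest result is that of \cite{GST}. Its method was developed by Matthes, McCann and Savar\'e \cite{MMS} and rests on the geodesic convexity of a relative entropy. The discrete theory of Maas and Matthes \cite{MM} keeps this hypothesis. For $V=0$ on the torus, see J\"ungel and Matthes \cite{JM}. Recently Matthes, Savar\'e and Schlichting \cite{MSS} constructed a contraction semigroup for the Hellinger distance in the field-free case, and discussed extensions to weights and potentials. Their approach uses monotone operators rather than an inequality between $\E$ and $\J$.

With Poisson coupling, Antonelli, Marcati and Zheng \cite{AMZ} treat exponential decay on the circle for constant doping. Nishibata, Shigeta and Suzuki \cite{NSS} prove local stability on an interval. Pinaud \cite{Pinaud} obtains exponential convergence in dimension one for a different, nonlocal, model of the same name. Claisse, Conforti, Ren and Wang \cite{CCRW} minimize energies regularized by Fisher information, through a flow that creates and removes mass instead of transporting it.

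From spectral theory we borrow the localization formula, Agmon's estimates \cite{Agmon} and the Li--Yau inequalities \cite{LY}. Lower bounds on ground states in terms of the Agmon distance go back to \cite{CS,Simon,LY}.

\section{The setting}

\subsection{Energy and dissipation}

Throughout, $M$ is a smooth, compact, connected Riemannian manifold of dimension $d$, without boundary. Integrals are taken for the volume measure, normalized to have mass one. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and product of $L^2$, and $\rho\{\cdots\}$ for the mass that $\rho$ gives to a set.

To include the semiconductor model, let $\theta,\beta\ge0$. For a probability density $\rho=u^2$ with $0\le u\in H^1$, set
\begin{align*}
\E[\rho]&=\int h^2|\na u|^2+V\rho+\theta\rho\log\rho+\frac\beta2|\na\Phi_\rho|^2,\\
Q_\rho&=-h^2\frac{\Delta u}u+V+\theta\log\rho+\beta\Phi_\rho .
\end{align*}
Here $\Phi_\rho$ is the solution with mean zero of $-\Delta\Phi_\rho=\rho-D$, and $D$ is the doping profile. We put $\E=+\infty$ on all other probability measures. We work under one of two assumptions.

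\medskip
\noindent{\bf Assumption (A).} $V\in L^\infty$ and $\theta=\beta=0$. The dimension is arbitrary.

\smallskip
\noindent{\bf Assumption (B).} $V\in L^\infty$, $\theta,\beta\ge0$, $d\le3$, and $D\in L^2$ with $\int D=1$.

\medskip
In both cases $\E$ is bounded below, convex for the linear structure of measures, and weakly lower semicontinuous. On its sublevel sets $u$ is bounded in $H^1$.

We call $\rho$ \emph{admissible} if $u\in H^2$ is continuous and positive and $Q_\rho$ has a Lipschitz representative. Then $\Delta u$ is bounded, so $u\in C^1$, and we set
\[
\J[\rho]=\int|\na Q_\rho|^2\rho .
\]
For smooth coefficients, all smooth positive densities are admissible. Remark~\ref{r:slope} extends our inequalities to all densities of finite energy.

\subsection{Schr\"odinger operators}

Let $\HH=-h^2\Delta+V$ with $V\in L^\infty$, and let $a(f,g)=\int h^2\na f\cdot\na g+Vfg$ be its form. Denote by $\lambda_0<\lambda_1$ its first two eigenvalues, and by $\phi>0$ and $\phi_1$ corresponding normalized eigenfunctions. They belong to $H^2\cap C^1$. If $V\ge0$ and $k>0$, the resolvent $(\HH+k)^{-1}$ preserves nonnegativity and maps $L^\infty$ into $H^2\cap C^1$.

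For $z\in H^2\cap C^1$ and $\xi$ Lipschitz, expanding $a(z,z\xi^2)$ gives the localization formula
\begin{equation}\label{ims}
a(z\xi,z\xi)=\int(\HH z)\,z\,\xi^2+h^2\int z^2|\na\xi|^2 .
\end{equation}
In particular,
\begin{equation}\label{gap}
\lambda_1-\lambda_0=h^2\int\phi^2|\na(\phi_1/\phi)|^2 .
\end{equation}

Let $0\le u\in H^1$ with $\|u\|=1$. Then $a(u,u)-\lambda_0=a(u-\phi,u-\phi)-\lambda_0\|u-\phi\|^2$, and
\[
\|u-\phi\|^2\le2\big(1-\ip u\phi^2\big)\le\frac{2(a(u,u)-\lambda_0)}{\lambda_1-\lambda_0}.
\]
Hence, with positive constants depending on $M,V,h$,
\begin{equation}\label{coer}
c\,\|u-\phi\|_{H^1}^2\le a(u,u)-\lambda_0\le C\|u-\phi\|_{H^1}^2 .
\end{equation}

\subsection{The equilibrium}

\begin{lemma}[Minimizers are admissible]\label{l:EL}
Assume {\rm(A)} or {\rm(B)}, and let $\psi$ be Lipschitz. The functional $\E[\rho]+\int\psi\rho$ has a minimizer. Every minimizer is admissible, and $Q_\rho+\psi$ is constant.
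\end{lemma}

\begin{proof}
Existence follows from lower semicontinuity. As a function of $u$, the functional is $C^1$ on $H^1$ and is unchanged by $u\mapsto|u|$. The square root of a minimizer therefore solves
\[
-h^2\Delta u+(V+\psi+\beta\Phi_\rho)u+2\theta u\log u=\mu u
\]
for some $\mu\in\R$. Under (A), $u$ is the ground state of $\HH+\psi$. Under (B), $\Phi_\rho$ is bounded and $u\log u\in L^2$, so $u\in H^2\subset C(M)$. For large $k$, the function $(-h^2\Delta+k)u$ is then bounded, nonnegative and nonzero. Since the resolvent kernel is positive, $u>0$.
\end{proof}

Let $\rho_*=u_*^2$ minimize $\E$. Put $V_*=V+\theta\log\rho_*+\beta\Phi_{\rho_*}$, and let $a_*$ and $\lambda_*$ be the form and lowest eigenvalue of $-h^2\Delta+V_*$. As a positive eigenfunction, $u_*$ is the ground state of this operator. Expanding the energy gives
\begin{equation}\label{excess}
\E[\rho]-\E[\rho_*]=a_*(u,u)-\lambda_*+\theta\int\rho\log\frac\rho{\rho_*}+\frac\beta2\|\na(\Phi_\rho-\Phi_{\rho_*})\|^2 .
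\end{equation}
By \eqref{coer}, the right side is at least $c\|u-u_*\|^2_{H^1}$. In particular $\rho_*$ is unique. Under (A) it equals $\phi^2$.

\section{A functional inequality for the Fisher information}

\subsection{Main theorems}

\begin{theorem}[\L ojasiewicz inequality for any bounded potential]\label{t:main}
Assume {\rm(A)} and set $\omega=h^2+\osc V$, where $\osc$ is the essential oscillation. There is a constant $C$, depending only on $M$, such that every admissible $\rho=u^2$ satisfies
\[
\omega\,(\E[\rho]-\lambda_0)+\|(\HH-\lambda_0)u\|^2\ \le\ \exp\Big(\frac{C\sqrt\omega}h\Big)\,\J[\rho].
\]
\end{theorem}

\begin{theorem}[Pressure and Poisson coupling]\label{t:full}
Assume {\rm(B)} and let $R\in\R$. There are $\kappa_R,C_R>0$, depending on $R$ and on $M,V,D,h,\theta,\beta$, such that every admissible $\rho=u^2$ with $\E[\rho]\le R$ satisfies
\[
\J[\rho]\ge\kappa_R\,(\E[\rho]-\E[\rho_*]),\qquad\|\Delta u\|^2\le C_R(1+\J[\rho]).
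\]
\end{theorem}

Subtracting a constant from $\HH$ and dividing by $\omega$ replaces $h$ by $h/\sqrt\omega$. It divides $\E-\lambda_0$ by $\omega$, and divides both $\J$ and $\|(\HH-\lambda_0)u\|^2$ by $\omega^2$. For Theorem~\ref{t:main} we may thus assume
\begin{equation}\label{norm}
0\le V\le1,\qquad0<h\le1,
\end{equation}
and prove that $\E[\rho]-\lambda_0$ and $\|(\HH-\lambda_0)u\|^2$ are at most $e^{C/h}\J[\rho]$.

\subsection{Preliminary estimates}\label{s:est}

In this subsection we assume (A) and \eqref{norm}. We fix an admissible $\rho=u^2$ and write $Q=\HH u/u$ and $\J=\J[\rho]$. The constants $C,C_0,K,N$ depend only on $M$.

Let $P_t=e^{t\Delta}$. We use the gradient estimate and the Harnack inequality of Li and Yau \cite{LY} in the following form. There is $C_0\ge1$ such that, for $f\ge0$, $0<t\le1$ and $x,y\in M$,
\begin{equation}\label{LY}
-\Delta P_tf\le\frac{C_0}tP_tf,\qquad P_tf(y)\le C_0\,e^{C_0\dist(x,y)^2/t}\,P_{2t}f(x).
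\end{equation}

\begin{lemma}[Bounds for the ground state]\label{l:harnack}
We have $\phi(y)\le Ce^{C\dist(x,y)/h}\phi(x)$ for all $x,y$. Moreover $\min\phi\ge e^{-C/h}$ and $e^{-C/h}\le\lambda_1-\lambda_0\le C$.
\end{lemma}

\begin{proof}
Since $0\le\lambda_0\le1$, we have $|\Delta\phi|\le\phi/h^2$. Thus $e^{-t/h^2}\phi\le P_t\phi\le e^{t/h^2}\phi$, and \eqref{LY} gives
\[
\phi(y)\le C_0\exp\big(3t/h^2+C_0\dist(x,y)^2/t\big)\,\phi(x).
\]
Take $t=h\dist(x,y)/\diam M$. The bound on $\min\phi$ follows because $\max\phi\ge1$. By \eqref{gap} and the Poincar\'e inequality on $M$,
\[
\lambda_1-\lambda_0\ge\frac{h^2}C\Big(\frac{\min\phi}{\max\phi}\Big)^2\inf_{c\in\R}\|\phi_1-c\phi\|^2\ge e^{-C/h}.
\]
The upper bound follows from the min-max principle.
\end{proof}

\paragraph{Cutting off in the local energy.}
For $k>0$, set $|w|_k^2=a(w,w)+k\|w\|^2$. The next lemma is the central step. A direct computation of its left side produces the term $\int w\,\na u\cdot\na\zeta(Q)$, which is hard to control where $u$ is small. We avoid this term by first adding to $u$ a small function that makes it a supersolution.

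\begin{lemma}[Cutoffs are approximate solutions]\label{l:key}
Let $k>0$, and let $\zeta:\R\to[0,1]$ be $L$-Lipschitz and vanish outside $[-4k,4k]$. Set $v=u\,\zeta(Q)$. For every Lipschitz function $w$,
\[
\Big|a(v,w)-\int Qvw\Big|\le h\Big(L+\frac6k\Big)\sqrt\J\;|w|_k .
\]
\end{lemma}

\begin{proof}
Put $b=u\,(-Q-k)_+$. Formula \eqref{ims} gives $0\le a(b,b)\le-k\|b\|^2+h^2\J$, so
\[
\|b\|\le h\sqrt{\J/k}.
\]
Let $\eta=(\HH+k)^{-1}b\ge0$. Since $\HH\ge0$, the spectral theorem gives
\begin{equation}\label{eta}
\|\eta\|\le\|b\|/k,\qquad\|\HH\eta\|\le\|b\|,\qquad|\eta|_k\le h\sqrt\J/k .
\end{equation}
The function $U=u+\eta$ is positive, lies in $H^2\cap C^1$, and satisfies $(\HH+k)U=(Q+k)_+u\ge0$. Applying \eqref{ims} with $z=U$ and $\xi=f/U$, we get
\begin{equation}\label{picone}
h\|U\na(f/U)\|\le|f|_k\qquad\text{for every Lipschitz }f .
\end{equation}

Now write $v=U\sigma$, where $\sigma=\zeta(Q)(1-\eta/U)$ takes values in $[0,1]$. Then
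\[
U\na\sigma=u\na\zeta(Q)-\zeta(Q)\,U\na(\eta/U).
\]
By \eqref{picone} with $f=\eta$ and by \eqref{eta},
\begin{equation}\label{sigma}
h\|U\na\sigma\|\le h(L+1/k)\sqrt\J .
\end{equation}
The product rule gives $a(v,w)=a(U,\sigma w)+h^2\int U^2\na(w/U)\cdot\na\sigma$. Since $\HH U=QU+\HH\eta-Q\eta$, it follows that
\[
a(v,w)-\int Qvw=\int(\HH\eta-Q\eta)\sigma w+h^2\int U\na(w/U)\cdot U\na\sigma .
\]
Where $\sigma\ne0$ we have $|Q|\le4k$. The first integral is therefore bounded in absolute value by $5\|b\|\|w\|\le5hk^{-1}\sqrt\J\,|w|_k$. The second is bounded by \eqref{picone} and \eqref{sigma}.
\end{proof}

\paragraph{Three ranges of energy.}
We treat separately large values of $Q$, bounded values above $\lambda_0$, and values near or below $\lambda_0$.

\begin{lemma}[High energies]\label{l:high}
With $K=8C_0$, we have $\int_{\{Q\ge K\}}Q^2\rho\le C\J$.
\end{lemma}

\begin{proof}
Let $k\ge4C_0$. Choose a $1/k$-Lipschitz cutoff $\zeta$ equal to $1$ on $[2k,3k]$ and to $0$ outside $[k,4k]$, and set $v=u\zeta(Q)$. We claim that $\|v\|^2\le C\J/k^3$.

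We may suppose that $\|v\|^2>\J/k^3$. Then \eqref{ims} gives
\[
h^2\|\na v\|^2\le a(v,v)\le4k\|v\|^2+\J/k^2\le5k\|v\|^2 .
\]
Take $t=4C_0h^2/k\le1$ and $w=P_tv\ge0$. By \eqref{LY}, $\HH w\le(k/4+1)w\le kw/2$. Jensen's inequality for the spectral measure of $v$ gives
\[
\ip vw\ge\|v\|^2\exp\big(-t\|\na v\|^2/\|v\|^2\big)\ge e^{-20C_0}\|v\|^2 .
\]
Also $|w|_k^2\le h^2\|\na v\|^2+(1+k)\|v\|^2\le7k\|v\|^2$. Since $Q\ge k$ where $v\ne0$, Lemma~\ref{l:key} yields
\[
\frac k2e^{-20C_0}\|v\|^2\le\int Qvw-a(v,w)\le\frac7k\sqrt\J\,\sqrt{7k}\,\|v\| .
\]
This proves the claim. Hence $\int_{\{2k\le Q\le3k\}}Q^2\rho\le C\J/k$, and we sum over $k=4C_0(3/2)^j$, $j\ge0$.
\end{proof}

\begin{lemma}[Bounded energy windows]\label{l:window}
Let $s,m\in(0,1]$ and $0\le E\le E'\le K+1$. Suppose that a nonnegative $w\in H^2\cap C^1$ satisfies
\[
\|w\|\le1,\qquad\HH w\le Ew,\qquad w\ge m\ \text{ on }G:=\{V\le E'+3s\}.
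\]
Then $\rho\{E+2s\le Q\le E'\}\le C(sh)^{-N}m^{-2}\J$.
\end{lemma}

\begin{proof}
Assume $E+2s\le E'$, as otherwise the set is empty. Choose a $1/s$-Lipschitz cutoff $\zeta$ equal to $1$ on $[E+2s,E']$ and to $0$ outside $[E+s,E'+s]$. It suffices to bound $\|v\|^2$, where $v=u\zeta(Q)$, and we may suppose that $\|v\|^2>\J/s^3$.

Then \eqref{ims} gives $a(v,v)\le(E'+2s)\|v\|^2$. Fix $p>2$ with $H^1\subset L^p$. The potential and kinetic parts of this bound give, respectively,
\[
\|v\|_{L^2(G)}^2\ge\frac s{K+4}\|v\|^2,\qquad\|v\|_{L^p}\le\frac Ch\|v\| .
\]
Define $\vartheta\in(0,1)$ by $1/2=\vartheta+(1-\vartheta)/p$. H\"older's inequality $\|v\|_{L^2(G)}\le\|v\|_{L^1(G)}^\vartheta\|v\|_{L^p}^{1-\vartheta}$ now implies
\[
\|v\|\le C(sh)^{-1/\vartheta}\int_Gv .
\]
On the other hand, $|w|_K^2\le E+K$, and Lemma~\ref{l:key} with $k=K$ gives
\[
sm\int_Gv\le\int(Q-E)vw\le\int Qvw-a(v,w)\le\frac Cs\sqrt\J .
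\]
The result follows with $N=4+2/\vartheta$.
\end{proof}

\begin{lemma}[The bottom of the spectrum]\label{l:bottom}
If $0<s\le1$ and $8s\le\lambda_1-\lambda_0$, then
\[
8s\,(\E[\rho]-\lambda_0)\le\|(\HH-\lambda_0)u\|^2\le C\Big(\rho\{\lambda_0+2s\le Q\le K\}+\frac\J s\Big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from the spectral theorem. For the second, let $q=Q-\lambda_0$ and split
\[
(\HH-\lambda_0)u=qu=g+r,\qquad g=u\min\{q,(4s-q)_+\}.
\]
The function $r$ vanishes on $\{q\le2s\}$ and lies between $0$ and $Qu$ elsewhere. By Lemma~\ref{l:high},
\[
\|r\|^2\le K^2\rho\{\lambda_0+2s\le Q\le K\}+C\J .
\]
Since $qu$ is orthogonal to $\phi$, we have $|\ip g\phi|\le\|r\|$. Since $g$ vanishes on $\{q\ge4s\}$, the spectral gap and \eqref{ims} give
\[
8s\big(\|g\|^2-\|r\|^2\big)\le a(g,g)-\lambda_0\|g\|^2\le4s\|g\|^2+\J .
\]
Thus $\|g\|^2\le2\|r\|^2+\J/(4s)$, which concludes the proof.
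\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Take $s=\min\{1,(\lambda_1-\lambda_0)/8\}$. Apply Lemma~\ref{l:window} with $w=\phi$, $E=\lambda_0$, $E'=K$ and $m=\min\phi$. By Lemma~\ref{l:harnack}, both $s$ and $m$ are at least $e^{-C/h}$, so
\[
\rho\{\lambda_0+2s\le Q\le K\}\le e^{C/h}\J .
\]
Lemma~\ref{l:bottom} gives the result.\qed

\subsection{Proof of Theorem \ref{t:full}}

We freeze the potential at $\rho$ and use convexity, as is done for mean-field Langevin dynamics \cite{Chizat}. The term $\theta\log\rho$ has no uniform bound and must be truncated. The square root in the exponent of Theorem~\ref{t:main} allows us to absorb the truncation error.

Constants may now depend on $R$ and on the data, but not on $\rho$ or on the level $A$ below. Put $\delta=\|u-u_*\|_{H^1}\le C$. Since $H^1\subset L^4$, we have $\|\rho-\rho_*\|\le C\delta$. Also $\int\rho\log(\rho/\rho_*)\le\int(\rho-\rho_*)^2/\rho_*$. Hence \eqref{excess} and \eqref{coer} give
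\begin{equation}\label{upper}
\E[\rho]-\E[\rho_*]\le C\delta^2 .
\end{equation}

Let $A\ge3$ be such that $2/A\le u_*\le A/2$, and define
\[
\bar u=\min\{A,\max\{u,1/A\}\},\qquad S=\{u\ne\bar u\},\qquad W=V+\beta\Phi_\rho+2\theta\log\bar u .
\]
Let $\HH_W=-h^2\Delta+W$, with lowest eigenvalue $\mu$. Both $\|W\|_\infty$ and $|\mu|$ are at most $C\log A$. Set
\[
X=\int_S|\na u|^2,\qquad Y=\ip u{\HH_Wu}-\mu,\qquad Z=\|(\HH_W-\mu)u\| .
\]
The function $\HH_Wu/u=Q_\rho-2\theta\log(u/\bar u)$ is Lipschitz, and $u\na\log(u/\bar u)=\mathbf 1_S\na u$ almost everywhere. Theorem~\ref{t:main} for the potential $W$ gives
\begin{equation}\label{frozen}
Y+Z^2\le Ce^{C\sqrt{\log A}}\,(\J[\rho]+X).
\end{equation}

We first bound $Y$ from below. The functions $\bar u-u_*$ and $u-u_*$ have the same sign, and $\int(\Phi_\rho-\Phi_{\rho_*})(\rho-\rho_*)\ge0$. Since $\mu\le\ip{u_*}{\HH_Wu_*}$, we obtain
\[
Y\ge a_*(u,u)-\lambda_*+\int(W-V_*)(\rho-\rho_*)\ge c\,\delta^2 .
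\]

Next we bound $X$. Where $u<1/A$, we have $|u-u_*|\ge\frac12\min u_*$. Where $u>A$, we have $u\le u^2/A\le4|u-u_*|^2/A$. So on $S$,
\[
u+|u-\bar u|\le\frac CA\big(|u-u_*|+|u-u_*|^2\big),
\]
and the right side has $L^2$ norm at most $C\delta/A$. Integrating $X=\int\na u\cdot\na(u-\bar u)$ by parts, we find
\[
h^2X=\int_S\big[(\HH_W-\mu)u+(\mu-W)u\big](u-\bar u)\le\frac{CZ\delta}A+\frac{C\delta^2\log A}{A^2}\le\frac CA(\delta^2+Z^2).
\]

Inserting both bounds in \eqref{frozen} gives
\[
\delta^2+Z^2\le Ce^{C\sqrt{\log A}}\Big(\J[\rho]+\frac{\delta^2+Z^2}A\Big).
\]
As $e^{C\sqrt{\log A}}=o(A)$, we can fix $A$, independently of $\rho$, so that $\delta^2+Z^2\le C_R\J[\rho]$. The first assertion follows from \eqref{upper}, and the second from $h^2\|\Delta u\|\le Z+C\log A$.\qed

\section{The best constant in the semiclassical limit}

\subsection{Gamow's law}

Assume (A), with $V$ continuous. Let $\kappa(h)$ be the largest constant for which \eqref{loj} holds for all admissible densities. The Agmon distance at energy $E$ is
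\[
d_E(x,y)=\inf_\Gamma\int_\Gamma\sqrt{(V-E)_+},
\]
where $\Gamma$ runs over piecewise smooth paths from $x$ to $y$ and the integral is for arc length. For $V(x)>\min V$, define
\[
\gamma(x)=d_{V(x)}\big(x,\{V<V(x)\}\big),\qquad\text{and set}\qquad c_*=\sup_{V(x)>\min V}\gamma(x).
\]
Note that $\gamma(x)=0$ unless $x$ is a local minimizer, in the non-strict sense.

\begin{theorem}[Gamow's law]\label{t:gamow}
Let $V$ be continuous, with a unique global minimizer $x_0$.
\begin{itemize}
\item[(i)] We have $\liminf_{h\to0}h\log\kappa(h)\ge-2c_*$.
\item[(ii)] If distinct local minimizers of $V$ have distinct values, then $\lim_{h\to0}h\log\kappa(h)=-2c_*$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:lin}
(a) (Genericity) The hypothesis of (ii) holds for Morse functions with distinct critical values, which form an open dense subset of $C^2(M)$.

(b) (Comparison with the linearized rate) Take $u$ proportional to $\phi+t\phi_1$, and put $f=\phi_1/\phi$. Then $Q=\lambda_0+(\lambda_1-\lambda_0)tf/(1+tf)$. Letting $t\to0$ and using \eqref{gap}, we get
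\[
\kappa(h)\le(\lambda_1-\lambda_0)^2/h^2 .
\]
For a smooth $V$ with a unique nondegenerate global minimum, the harmonic approximation shows that the right side has a positive limit. The exponentially small factor in Theorem~\ref{t:gamow} is thus invisible to linearization.
\end{remark}

Subtracting a constant from $\HH$ and dividing it by a fixed positive constant leaves $c_*/h$ unchanged, and changes $\kappa$ by a fixed factor. So we assume \eqref{norm} and $\min V=0$ in the rest of this section.

\subsection{Construction of subsolutions}

\begin{lemma}[Subsolutions with Agmon decay]\label{l:sub}
Let $E>0$ and $\ve>0$. There is $0<\delta\le\min\{1,E/3\}$ such that, for all small $h$, some smooth positive $w$ satisfies
\[
\|w\|\le1,\qquad\HH w\le(E-3\delta)w,\qquad w\ge e^{-(c_*+7\ve)/h}\ \text{ on }\{V\le E+4\delta\}.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $V(x)\le E$. By the definition of $c_*$, there are a point $y$ with $V(y)<E$ and a path $\Gamma$ from $y$ to $x$ with $\int_\Gamma\sqrt{(V-E)_+}\le c_*+\ve$. Choose $\alpha\in(0,1)$ such that $V(y)<E-\alpha$ and $\sqrt{2\alpha}\,\mathrm{length}(\Gamma)\le\ve$.

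Let $B\subset\{V<E-\alpha\}$ be a ball centred at $y$, of radius at most $\ve$. Let $\chi:M\to[0,1]$ be smooth and supported in $B$, with $\chi(y)=1$. Take a smooth $W_0$ with $0\le W_0-\max\{V,E\}\le\alpha/2$, and set $W=W_0-\alpha\chi$. Then
\[
W\ge\max\{V,E-\alpha\},\qquad W\ge E\ \text{ outside }B,\qquad W(y)\le E-\alpha/2 .
\]
Let $w_x>0$ be the normalized ground state of $-h^2\Delta+W$, with eigenvalue $\mu$. Since $\mu\to\min W$, we have $E-\alpha\le\mu\le E-\alpha/4$ for small $h$. Consequently
\[
\HH w_x\le(E-\alpha/4)\,w_x .
\]
Moreover $\mu\ge\int Ww_x^2\ge E-\alpha\int_Bw_x^2$. So $\int_Bw_x^2\ge1/4$, and $w_x(z)\ge1/2$ for some $z\in B$.

We propagate this lower bound by Bernstein's method. The function $F=-h\log w_x$ satisfies
\[
P:=h\Delta F=|\na F|^2-W+\mu .
\]
At a maximum point of $P$ we have $\na\Delta F=0$. There Bochner's formula gives
\[
0\ge\Delta P\ge\frac{2P^2}{dh^2}-C\,(P+W-\mu)-\Delta W,
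\]
where $C$ accounts for the Ricci curvature. As $W$ does not depend on $h$, it follows that $\max P=O(h)$. For small $h$ we obtain
\[
|\na F|^2\le W-\mu+\alpha/2\le(V-E)_++2\alpha\le4 .
\]
Integrate this bound from $z$ to $y$, then along $\Gamma$, and then from $x$ to any point of $B(x,\ve)$. This gives $w_x\ge\frac12e^{-(c_*+6\ve)/h}$ on $B(x,\ve)$.

Finally, cover the compact set $\{V\le E\}$ by finitely many balls $B(x_i,\ve)$ of this kind, with parameters $\alpha_i$. Choose $\delta$ so small that they cover $\{V\le E+4\delta\}$ and that $12\delta\le\min_i\alpha_i$. For small $h$, the average of the $w_{x_i}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{t:gamow}}

\paragraph{The lower bound.}
Fix $\ve>0$ below the injectivity radius, and let $B=B(x_0,\ve)$. Choose $E_0\in(0,1)$ with $\{V\le4E_0\}\subset B$. In what follows $C$ depends only on $M$, and $h$ is small in terms of $V$ and $\ve$.

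Two test functions with disjoint supports near $x_0$ show that $\lambda_1\to0$ as $h\to0$. The masses of $\phi^2$ and $\phi_1^2$ outside $B$ are at most $\lambda_1/(4E_0)$, and so tend to zero. Hence $\sup_B\phi\ge1/2$ and $\inf_c\int_B(\phi_1-c\phi)^2\to1$. By Lemma~\ref{l:harnack},
\[
\inf_B\phi\ge e^{-C\ve/h},\qquad\sup_B\phi\le e^{C\ve/h}\inf_B\phi .
\]
Formula \eqref{gap} and the Poincar\'e inequality on $B$ then give $\lambda_1-\lambda_0\ge8s$, with $s=e^{-C\ve/h}\le E_0$. Lemma~\ref{l:window}, with $w=\phi$, $E=\lambda_0$ and $E'=E_0$, shows that every admissible $\rho$ satisfies
\[
\rho\{\lambda_0+2s\le Q\le E_0\}\le e^{C\ve/h}\J[\rho].
\]

For each $E\in[E_0,K]$, take $\delta$ and $w$ from Lemma~\ref{l:sub}. Apply Lemma~\ref{l:window} with $(E-3\delta,E+\delta,\delta)$ in place of $(E,E',s)$. For small $h$ this gives
\[
\rho\{|Q-E|\le\delta\}\le e^{(2c_*+15\ve)/h}\J[\rho].
\]
The intervals $(E-\delta,E+\delta)$ do not depend on $h$ or $\rho$, and finitely many of them cover $[E_0,K]$. Lemma~\ref{l:bottom} now gives $\E[\rho]-\lambda_0\le e^{(2c_*+C\ve)/h}\J[\rho]$. Since $\ve$ is arbitrary, (i) follows.

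\paragraph{The upper bound.}
If $c_*=0$, the bound follows from Remark~\ref{r:lin}(b) and Lemma~\ref{l:harnack}. Otherwise, let $x$ be any point with $\gamma:=\gamma(x)>0$, and put $E=V(x)>0$. We construct an admissible density concentrated at $x$ with very small dissipation.

The function $r=d_E(x,\cdot)$ is Lipschitz, with $|\na r|^2\le(V-E)_+\le1$ almost everywhere. On the open set $\{r<\gamma\}$ we have $V\ge E$. Any point of this set where $V=E$ is a local minimizer, and so equals $x$ by hypothesis. Fix $0<\ve<\min\{1,\gamma/2\}$ and set
\[
W=\frac2\ve\,(r-\gamma+\ve)_+ .
\]
Since $W\ge2$ on $\{r\ge\gamma\}$, the function $V+W-E$ vanishes at $x$ and is positive elsewhere.

Let $u$ be the normalized ground state of $\HH+W$, with eigenvalue $\mu$. Then $\rho=u^2$ is admissible, with $Q=\mu-W$. As $h\to0$, we have $\mu\downarrow E$ and $\int(V+W-E)\rho\le\mu-E$, so $\rho$ concentrates at $x$. Therefore $\E[\rho]-\lambda_0\ge E/2$ for small $h$.

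To bound $\J[\rho]$, we follow Agmon \cite{Agmon} and apply \eqref{ims} to $\HH+W$, with $z=u$ and $\xi=e^{(1-\ve)r/h}$. Since $h^2|\na\xi|^2\le(1-\ve)(V+W-E)\xi^2$, we get
\[
\ve\int(V+W-E)\,\rho\,\xi^2\le(\mu-E)\int\rho\,\xi^2 .
\]
On $\{r\ge\ve\}$, the function $V+W-E$ has a positive lower bound independent of $h$. For small $h$ it follows that $\int_{\{r\ge\ve\}}\rho\xi^2\le\int_{\{r<\ve\}}\rho\xi^2\le e^{2\ve/h}$. Hence
\[
\J[\rho]=\int|\na W|^2\rho\le\frac4{\ve^2}\,\rho\{r\ge\gamma-\ve\}\le\frac4{\ve^2}\exp\Big(\frac{2\ve-2(1-\ve)(\gamma-\ve)}h\Big).
\]
Letting $h\to0$ and then $\ve\to0$ gives $\limsup h\log\kappa(h)\le-2\gamma(x)$. Optimizing over $x$ proves (ii).\qed

\section{Relaxation and annealing}

\subsection{Convergence results}

We use the solutions of \cite{GST}, defined through the scheme of \cite{JKO}. Under (A), we allow $h=h(t)>0$ to be a continuous nonincreasing function of time. Under (B), $h$ is constant. We write $\E_h$ when the dependence on $h$ matters, and $\W$ for the quadratic Wasserstein distance.

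Given $\rho^0$ of finite energy and $\tau\in(0,1]$, let $\rho^n$ minimize
\begin{equation}\label{jko}
\E_{h(n\tau)}[\rho]+\frac1{2\tau}\W(\rho,\rho^{n-1})^2 .
\end{equation}
Set $\rho_\tau(t)=\rho^n$ for $(n-1)\tau<t\le n\tau$. A \emph{variational solution} is a limit of $\rho_\tau$ for $\W$, at every time, along a sequence $\tau\to0$. The initial density may vanish on open sets.

\begin{proposition}[Variational solutions solve the equation]\label{p:exist}
Under {\rm(A)} or {\rm(B)}, variational solutions exist. Each of them satisfies $u=\sqrt\rho\in L^2(0,T;H^2)$ for all $T$, and solves $\partial_t\rho=\dive(\rho\na Q_\rho)$ in the following sense. For $f\in C^\infty(M)$ and $T\ge0$,
\begin{equation}\label{weak}
\int f\,(\rho(T)-\rho^0)=\int_0^T\!\!\int(uQ_\rho)\,(2\na u\cdot\na f+u\Delta f)\,dt,
\end{equation}
where $uQ_\rho$ stands for $-h^2\Delta u+(V+\beta\Phi_\rho)u+2\theta u\log u$.
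\end{proposition}

\begin{theorem}[Exponential relaxation]\label{t:relax}
Assume {\rm(A)} or {\rm(B)}, with $h$ constant. Every variational solution satisfies
\[
c\,\|\sqrt{\rho(t)}-\sqrt{\rho_*}\|_{H^1}^2\le\E[\rho(t)]-\E[\rho_*]\le e^{-\kappa t}\big(\E[\rho^0]-\E[\rho_*]\big),\qquad t\ge0,
\]
with $c>0$ independent of $\rho^0$. Under {\rm(A)} one can take $\kappa=\kappa(h)\ge\omega e^{-C\sqrt\omega/h}$. Under {\rm(B)} one can take $\kappa=\kappa_R$ with $R=\E[\rho^0]$.
\end{theorem}

\begin{theorem}[Annealing by tunnelling]\label{t:anneal}
Assume {\rm(A)}, with $V$ continuous and having a unique global minimizer $x_0$. Suppose that $h(t)\downarrow0$ and that
\[
\int_0^\infty e^{-c/h(t)}\,dt=\infty\qquad\text{for some }c>2c_* .
\]
Then every variational solution satisfies $\int V\rho(t)\to\min V$, and $\rho(t)\to\delta_{x_0}$ weakly. This applies in particular to $h(t)=c/\log(t+2)$ with $c>2c_*$.
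\end{theorem}

\subsection{Proofs}

\begin{lemma}[One step of the scheme]\label{l:step}
Fix $h$, and let $\sigma$ have finite energy. Every minimizer $\rho$ of $\E+\W(\cdot,\sigma)^2/(2\tau)$ is admissible. The map $x\mapsto\exp_x(\tau\na Q_\rho(x))$ transports $\rho$ optimally to $\sigma$, and $\W(\rho,\sigma)^2=\tau^2\J[\rho]$.

If $\kappa\ge0$ and $\J\ge\kappa(\E-\min\E)$ for admissible densities of energy at most $\E[\sigma]$, then
\begin{equation}\label{drop}
\E[\sigma]-\E[\rho]\ge\kappa\tau\,(\E[\rho]-\min\E).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of $(\diam M)$-Lipschitz functions vanishing at a fixed point. It is convex and compact in $C(M)$. With $\psi^c(y)=\min_x\{\frac12\dist(x,y)^2-\psi(x)\}$, Kantorovich duality reads
\[
\frac12\W(\nu,\sigma)^2=\max_{\psi\in\Psi}\int\psi\,\nu+\int\psi^c\sigma .
\]
The expression being maximized is affine and continuous in $\nu$, and concave and continuous in $\psi$. By Sion's minimax theorem \cite{Sion}, there is an optimal $\psi$ for $(\rho,\sigma)$ such that $\rho$ minimizes $\E[\nu]+\tau^{-1}\int\psi\nu$. By Lemma~\ref{l:EL}, $\rho$ is admissible and $\na\psi=-\tau\na Q_\rho$. McCann's theorem \cite{McCann} identifies the optimal map as $\exp(-\na\psi)$, with cost $\int|\na\psi|^2\rho$. This proves the first part.

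Let $\nu_r$ be a minimizer for the step $r\in(0,\tau]$, with $\nu_\tau=\rho$. By \cite[Lemma 3.1.2 and Theorem 3.1.4]{AGS}, we have $\E[\rho]\le\E[\nu_r]\le\E[\sigma]$, and De Giorgi's identity holds:
\begin{equation}\label{dg}
\E[\sigma]-\E[\rho]=\frac{\W(\rho,\sigma)^2}{2\tau}+\int_0^\tau\frac{\W(\nu_r,\sigma)^2}{2r^2}\,dr=\frac\tau2\J[\rho]+\frac12\int_0^\tau\J[\nu_r]\,dr .
\end{equation}
This implies \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Let $\E_n$ and $\J_n$ be the energy and dissipation of $\rho^n$ for the parameter $h(n\tau)$. Since $h$ is nonincreasing, \eqref{jko} and Lemma~\ref{l:step} give $\E_n+\frac\tau2\J_n\le\E_{n-1}$. So $\sum_n\tau\J_n\le C$, and
\[
\W(\rho_\tau(t),\rho_\tau(t'))\le C\sqrt{|t-t'|+\tau}.
\]
The Arzel\`a--Ascoli theorem in the form \cite[Proposition 3.3.1]{AGS} provides a convergent sequence.

Consider any convergent sequence and fix $T$. The functions $u_\tau=\sqrt{\rho_\tau}$ are bounded in $L^\infty(0,T;H^1)$. By Theorems~\ref{t:main} and~\ref{t:full}, they are also bounded in $L^2(0,T;H^2)$. Rellich's theorem gives $u_\tau(t)\to u(t)$ in $L^2$ for each $t$, and in $L^4$ under (B). By dominated convergence and interpolation, $u_\tau\to u$ in $L^2(0,T;H^1)$. Moreover $u_\tau Q_{\rho_\tau}\to uQ_\rho$ weakly in $L^2(0,T;L^2)$.

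Taylor's formula along the optimal map of Lemma~\ref{l:step} gives
\[
\Big|\int f(\rho^n-\rho^{n-1})+\tau\int\rho^n\,\na Q_{\rho^n}\cdot\na f\Big|\le\frac{\tau^2}2\|\na^2f\|_\infty\,\J_n .
\]
These errors sum to $O(\tau)$. For admissible $\rho$, integration by parts gives
\[
-\int\rho\na Q_\rho\cdot\na f=\int(uQ_\rho)(2\na u\cdot\na f+u\Delta f).
\]
Summing over $n$ and passing to the limit proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relax}]
The energy does not increase along the scheme. By Theorem~\ref{t:main} or~\ref{t:full} and by \eqref{drop},
\[
\E[\rho^n]-\E[\rho_*]\le(1+\kappa\tau)^{-n}\big(\E[\rho^0]-\E[\rho_*]\big).
\]
Let $\tau\to0$ and use lower semicontinuity. The bound in $H^1$ follows from \eqref{excess} and \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:anneal}]
We use the Lyapunov argument for annealing from \cite{Miclo}, which is formulated for Wasserstein flows with a parameter-dependent \L ojasiewicz inequality in \cite{BMV}. Here $\E_h$ increases with $h$, so no condition on the derivative of the schedule is needed.

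Set $k(t)=e^{-c/h(t)}$. By Theorem~\ref{t:gamow}(i), $\kappa(h(t))\ge k(t)$ for $t\ge t_0$, if $t_0$ is large enough. Let $\Lambda=\min\E_{h(t_0)}$, so that $\min\E_{h(t)}\le\Lambda$ for $t\ge t_0$. For $n\tau\ge t_0$, inequality \eqref{drop} gives
\[
\big(1+\tau k(n\tau)\big)(\E_n-\Lambda)\le\E_{n-1}-\Lambda .
\]
Iterating and letting $\tau\to0$, we obtain for $t>t_0$
\[
\int V\rho(t)\le\Lambda+\big(\E_{h(0)}[\rho^0]-\min V\big)\exp\Big(-\int_{t_0}^tk\Big).
\]
Thus $\limsup_{t\to\infty}\int V\rho(t)\le\Lambda$, and $\Lambda\to\min V$ as $t_0\to\infty$. Weak convergence follows from the uniqueness of $x_0$.
\end{proof}

\subsection{Scope of the results}

\begin{remark}[Densities with vacuum]\label{r:slope}
Let $|\partial\E|$ be the metric slope of $\E$ for $\W$. By \cite[Lemma 3.1.5]{AGS} and \eqref{dg},
\[
|\partial\E|^2(\sigma)=\limsup_{\tau\to0}\frac1\tau\int_0^\tau\J[\nu_r]\,dr .
\]
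Lower semicontinuity gives $\E[\nu_r]\to\E[\sigma]$ as $r\to0$. Under (A), it follows that $|\partial\E|^2(\sigma)\ge\kappa(h)(\E[\sigma]-\lambda_0)$ for every $\sigma$ of finite energy. Under (B), the same argument gives the constant $\kappa_R$ on $\{\E\le R\}$. In particular, $\rho_*$ is the only point of zero slope.
\end{remark}

\begin{remark}
(a) (Convex domains) The geometry enters Theorems~\ref{t:main}, \ref{t:full} and~\ref{t:relax} only through \eqref{LY}, the Sobolev and Poincar\'e inequalities, elliptic theory and the description of optimal maps. All of these hold on a smooth bounded convex domain of $\R^d$ with the Neumann Laplacian; for \eqref{LY}, see \cite{LY}. The same proofs therefore apply there, with $\partial_nf=0$ in \eqref{weak}.

(b) (What is not proved) We do not treat the whole space $\R^d$, or weak solutions other than variational ones. Theorem~\ref{t:gamow} shows that the exponent $2c_*$ is optimal for the functional inequality. We do not claim that it is also the smallest constant for which annealing succeeds.
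\end{remark}

\end{document}
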